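\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{xmpl}{Example}
\newtheorem{cnstr}{Construction}
\DeclareMathOperator{\spun}{span}

\begin{document}

\title{\textbf{Optimal-Access MDS Codes for Cooperative Repair\\ with Short Columns}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An MDS array code stores $k$ columns of information in $n=k+r$ nodes, any $k$ of which determine the rest. In cooperative repair, each of $h$ erased nodes downloads data from $d$ helpers, and then the erased nodes exchange data among themselves. A code has \emph{optimal access} if the total transmission and the amount read from the helpers are both as small as possible. For fixed $r$, the known optimal-access codes have column length (sub-packetization) $\exp(\Theta(n^h))$, while $\exp(O(n))$ suffices if access is ignored. We ask whether this gap is necessary. For two erasures it is not: we give explicit codes with column length $\exp(O(n))$ for every $d$, and for $d=n-2$ and $n\ge 2r\ge 6$ we show that the minimum column length is $r^{\Theta(n/r)}$. For $h$ erasures and $\rho$ rounds of exchange, we give explicit codes with column length $\exp(O(n^{\lceil (h-1)/\rho\rceil}))$. This improves the known codes already for one round, and has the optimal order for $h-1$ rounds.
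\end{abstract}

\section{Introduction}

Storage systems protect data with MDS (maximum distance separable) codes, since no other code with $r$ parities survives more erasures. In an MDS array code, every node stores a column of $l$ symbols. Dividing a node into symbols makes it possible to repair an erasure from a small part of each surviving node \cite{Dimakis}. However, $l$ also sets the smallest file that can be stored and the number of pieces handled in a repair, so we would like the columns to be short.

When $h\ge2$ nodes are erased, their replacements are usually different machines. In \emph{cooperative repair} \cite{Hu,Kermarrec,ShumHu}, each of them first downloads data from $d>k$ helper nodes, and then they exchange data with one another. Write $s=d-k+h$. The total transmission meets the cut-set lower bound when every link, from a helper or from another erased node, carries $l/s$ symbols. If in addition each helper reads only the $hl/s$ symbols that it must read, the code has \emph{optimal access}. For example, Figure~\ref{fig1} shows how our first code repairs two nodes from $d=k+1$ helpers. Each helper reads $2/3$ of its column, and the erased nodes exchange $2/3$ of a column. Both amounts are optimal.

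\begin{figure}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & 2nd digit is $j$ & 2nd digit is $*_1$ & 2nd digit is $*_2$\\
\hline
1st digit is $i$ & sent to node $i$ & sent to node $i$ & sent to node $i$\\
\hline
1st digit is $*_1$ & sent to node $j$ & not read & not read\\
\hline
\end{tabular}
\caption{Repair of nodes $i,j$ with $d=k+1$. Two digits of the row index split the rows into six equal parts. Node $i$ decodes on its own. It then sends node $j$ the symbols of column $j$ in the three upper parts, and the symbols of column $i$ in the lower left part. In a second copy of the code the two nodes swap roles, so that every link carries $1/3$ of a column.}
\label{fig1}
\end{figure}

Cooperative codes with optimal bandwidth for all parameters were first constructed in \cite{YB19}. For fixed $r$ their column length is $\exp(\Theta(n^h))$, and that paper asked for shorter columns and for codes that minimize access. The two goals were then reached separately. The column length was reduced to $s(d-k+1)^n$ in \cite{Ye20} and to $s(d-k+1)^{\lceil n/2\rceil}$ in \cite{ZLH}, but these codes do not have optimal access. Optimal access was achieved in \cite{ZZW}, with $l=s^{\binom nh}$. For two erasures, a term linear in $n$ was removed from this exponent in \cite{ZX}. The recent work \cite{ZXL} continues this line, and describes the reduction of $l$ under optimal access as an open problem. To our knowledge, $\log l$ has order $n^h$ in all published optimal-access constructions when $r$ is fixed. The known lower bounds on $\log l$ are only linear in $n$ \cite{WZH}.

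Besides the column length, we also consider the number $\rho$ of \emph{rounds} in which the erased nodes exchange data. The codes above use the standard model $\rho=1$, where a message depends only on what its sender downloaded. The same bandwidth bound holds for any number of rounds, and it was suggested in \cite{YB19} that additional rounds might matter for optimal access. Several rounds were also used for Reed--Solomon codes in \cite{Dau}.

Our contributions are the following.
\begin{enumerate}
\item For $h=2$, one round, and every $d$, we give explicit optimal-access codes with $l=2(s(s-1))^n$ over any field of size at least $n+s-1$. Hence, for fixed $r$, the minimum column length is $2^{\Theta(n)}$.
\item For $h=2$, one round, and $d=n-2$, we construct optimal-access codes with $l\le 4rn^2(er)^{n/(r-1)}$. This determines the minimum column length as $r^{\Theta(n/r)}$ for all $n\ge 2r\ge6$, and as $r^{(1+o(1))n/r}$ when both $r$ and $n/r$ grow. For every fixed $r\ge5$, these columns are exponentially shorter even than those of \cite{ZLH}, where access is not optimized.
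\item For all $h$, $d$ and $1\le\rho\le h-1$, we give explicit optimal-access codes with $\log l=O(n^{\lceil (h-1)/\rho\rceil})$ for fixed $s$. With one round the order of $\log l$ drops from $n^h$ to $n^{h-1}$. With $h-1$ rounds it drops to $n$, which is optimal for fixed $r$.
\end{enumerate}
In all these codes the helpers send stored symbols without any computation. We do not determine the optimal order for $h\ge3$ with a single round.

Our codes resemble the construction of Wang, Tamo and Bruck \cite{WTB} for one erasure. They index the rows by strings of digits, fix the repairing subspaces first, and define the matrix of each node by the subspaces it must leave invariant. The coefficients are chosen last. Two features of their code have counterparts in ours. First, if a node is repaired from the rows where a digit has a given value, then the \emph{other} values of that digit give eigenspaces of the node's own matrix. Thus the rows that a node does not use form an invariant subspace, and in our codes a second erased node can be repaired inside such a subspace. Second, one digit serves many nodes, which is what leads to an exponent of order $n/r$.

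We borrow from later work. Digits indexed by sets of nodes come from \cite{YB19,ZZW}, triangular parity checks appear in \cite{ZZW,ChenBarg}, and repairing nodes one after another at a single center is due to \cite{YB17}. Our second code couples rows in the manner of \cite{YB17b,SVK,LTT}, and indexes them by subsets of nodes as in \cite{Tian}. The new step in both codes is to give the erased nodes disjoint downloads of \emph{unequal} sizes, and to balance the links only at the end.

Section~\ref{sec2} defines the repair problem. Section~\ref{sec3} gives the explicit code for any number of erasures, and Section~\ref{sec4} the shorter code for two erasures. Section~\ref{sec5} compares both with a lower bound, and Section~\ref{sec6} concludes.

\section{Problem Settings}\label{sec2}

Throughout, $2\le h<k<d\le n-h$, and
$$r=n-k,\qquad \delta=d-k,\qquad s=\delta+h,\qquad [n]=\{1,\dots,n\}.$$

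\subsection{Encoding and reconstruction}
The rows of the array are indexed by a set $\Omega$ of size $l$. Node $m$ stores the column $C_m=(c_m(x))_{x\in\Omega}$ over a finite field $\mathbb F$. A linear code is given by parity checks
\begin{equation}\label{eq:pc}
\sum_{m=1}^n A_{t,m}C_m=0,\qquad t\in[r],
\end{equation}
where each $A_{t,m}$ is an $l\times l$ matrix. It is an $(n,k,l)$ MDS code if these equations determine any $r$ columns from the other $k$. For $\lambda\in\mathbb F$, let $\mathbf v(\lambda)=(1,\lambda,\dots,\lambda^{r-1})^T$. Any $r$ such vectors with distinct $\lambda$ are linearly independent.

\subsection{Repair}
Let $F$ be the set of $h$ erased nodes. Each node of $F$ downloads symbols from a common set of $d$ helpers. Then $\rho$ rounds of exchange follow. A message may depend on the sender's download and on the messages it received in earlier rounds. At the end, each node of $F$ must know its own column.

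We recall why the bandwidth bound does not depend on $\rho$ (see \cite{YB19}). Let $X$ be the total download and $Y$ the total exchange. The downloads together determine all erased columns, so $X\ge dhl/s$ by the bound for centralized repair \cite{Cadambe}. The same bound applies to the number of symbols read. Next, the column of a node $i\in F$ is independent of any $k-1$ helpers. So node $i$ must receive at least $l$ symbols from the other $\delta+1$ helpers and from $F$. Averaging over the choice of helpers and summing over $i$ gives $Y+(\delta+1)X/d\ge hl$. Therefore
$$X+Y\ \ge\ hl+\frac{k-1}{d}X\ \ge\ h(d+h-1)\frac ls .$$

We say that a code has \textbf{optimal access with $\rho$ rounds} if, for every $F$ and every set of $d$ helpers, there is a repair scheme in which each helper reads $hl/s$ symbols, and each node of $F$ receives $l/s$ symbols from each helper and from each other node of $F$. Such a code meets both bounds.

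It is easier to design schemes that are not balanced. Consider a repair scheme defined for every \emph{ordered} list of $h$ erased nodes and every set of helpers. We call it \emph{tight} if the following hold.
\begin{enumerate}
\item Every helper sends node $i\in F$ its symbols in a set of rows $R_i$. These sets are disjoint, and $\sum_{i\in F}|R_i|=hl/s$.
\item The erased nodes exchange $h(h-1)l/s$ symbols in total.
\item The sizes of the sets $R_i$ and of the messages depend only on the positions of the nodes in the list.
\end{enumerate}

\begin{clm}\label{clm:balance}
If an $(n,k,l)$ MDS code has a tight scheme with $\rho$ rounds, then there is an $(n,k,h!\,l)$ MDS code over the same field that has optimal access with $\rho$ rounds.
\end{clm}
\begin{IEEEproof}
Store $h!$ independent codewords. Repair them in parallel, each with a different ordering of $F$. By the third condition, all links from helpers carry the same amount, and so do all links between erased nodes. By the first two conditions, both amounts equal $h!\,l/s$. The helpers read only what they send.
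\end{IEEEproof}

\section{Optimal-Access Code Construction}\label{sec3}

In this section we construct a code for any $h$, $d$ and $1\le\rho\le h-1$. We first define it and show its invariant subspaces. Then we give the repair scheme, and finally we check the MDS property.

\subsection{Construction}
Choose positive integers $h_1,\dots,h_\rho$ with sum $h-1$, and let $h_{\rho+1}=1$. The erased nodes will be divided into blocks of these sizes. Define
$$\delta_1=\delta,\qquad \delta_{p+1}=\delta_p+h_p\quad(p\in[\rho+1]),$$
so that $\delta_{\rho+1}=s-1$ and $\delta_{\rho+2}=s$.

A row index $x$ has one digit $x_g$ for every pair $g=(p,G)$ with $p\in[\rho+1]$, $G\subseteq[n]$ and $|G|=h_p$. This digit takes one of the $\delta_{p+1}$ values in
$$G\cup\{*_1,\dots,*_{\delta_p}\}.$$
We call $*_1,*_2,\dots$ \emph{blanks}, and write $\delta(g)=\delta_p$ for the number of blanks of $g$. Let $x(g,u)$ be the row obtained from $x$ by setting digit $g$ to $*_u$.

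\begin{cnstr}\label{cnstr1}
Let $\lambda_1,\dots,\lambda_n,\mu_1,\dots,\mu_{s-1}$ be distinct elements of $\mathbb F$. For every row $x$, impose the $r$ parity checks
\begin{equation}\label{eq:code1}
\sum_{m=1}^n\Big(\mathbf v(\lambda_m)\,c_m(x)+\sum_{g:\,x_g=m}\ \sum_{u=1}^{\delta(g)}\mathbf v(\mu_u)\,c_m(x(g,u))\Big)=0 .
\end{equation}
The column length is $l=\prod_{p=1}^{\rho+1}\delta_{p+1}^{\binom n{h_p}}$.
\end{cnstr}

\textbf{Remark:} Write \eqref{eq:code1} in the form \eqref{eq:pc}, and let $e_x$ be the standard row vectors. The matrices of node $m$ can only change a digit from $m$ to a blank. Hence $\spun(e_x:x_g=i)$ is invariant under the matrices of all nodes except $i$, and $\spun(e_x:x_g\text{ is blank})$ is invariant under the matrices of all nodes. Our repairing subspaces are intersections of subspaces of these two kinds.

\begin{xmpl}
Let $h=2$ and $\delta=1$. Each node $m$ has a first digit in $\{m,*_1\}$ and a second digit in $\{m,*_1,*_2\}$, so $l=6^n$. Figure~\ref{fig1} uses the first digit of $i$ and the second digit of $j$.
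\end{xmpl}

\subsection{Repair and access}
\begin{thm}\label{thm:repair1}
Construction~\ref{cnstr1} has a tight repair scheme with $\rho$ rounds.
\end{thm}
\begin{IEEEproof}
Cut the list of erased nodes into consecutive blocks $F_1,\dots,F_{\rho+1}$ of sizes $h_1,\dots,h_{\rho+1}$, and let $g_p=(p,F_p)$. Define
\begin{align*}
E_p&=\{x:\ x_{g_1},\dots,x_{g_{p-1}}\text{ are all blank}\}, && p\in[\rho+2],\\
R_i&=\{x\in E_p:\ x_{g_p}=i\}, && i\in F_p .
\end{align*}
Then $E_1=\Omega$, and $E_p$ is the disjoint union of $E_{p+1}$ and the sets $R_i$, $i\in F_p$. Since $|E_{p+1}|=|E_p|\delta_p/\delta_{p+1}$, we get
\begin{equation}\label{eq:sum}
\sum_{i\in F}|R_i|=l-|E_{\rho+2}|=l-\frac{\delta l}s=\frac{hl}s .
\end{equation}

Node $i$ downloads the rows $R_i$ from every helper. In round $p$, each node $i\in F_p$ sends
\begin{itemize}
\item[(a)] the symbols $c_j(x)$, $x\in R_i$, to every other node $j$ in the same block or in a later block;
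\item[(b)] the symbols $c_i(x)$, $x\in R_j$, to every node $j$ in a later block.
\end{itemize}
The last block is a single node and sends nothing, so there are $\rho$ rounds.

We show by induction on $p$ that after round $p-1$ (after the download, if $p=1$) a node $i\in F_p$ can compute
\begin{equation}\label{eq:know}
c_m(x)\ \text{ for all } m\in[n],\ x\in R_i,\qquad\text{and}\qquad c_i(y)\ \text{ for all } y\in E_{p+1}.
\end{equation}
These symbols include its messages, because $R_j\subseteq E_{p+1}$ for every $j$ in a later block.

From its download and the messages (b) of the earlier blocks, node $i$ knows the rows $R_i$ of $d+h_1+\dots+h_{p-1}=k+\delta_p$ nodes. Let the \emph{weight} of a row be its number of digits that are not blank. Node $i$ treats the rows $x\in R_i$ in order of increasing weight. Equation \eqref{eq:code1} for such a row contains three kinds of symbols.
\begin{itemize}
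\item The symbols $c_m(x)$. All but $r-\delta_p$ of them are known.
\item The symbols $c_m(x(g,u))$ with $g\ne g_p$. Since $x_g$ is not blank, $g$ is none of $g_1,\dots,g_{p-1}$. So $x(g,u)$ is a row of $R_i$ of smaller weight, and all its symbols are already known.
\item The $\delta_p$ symbols $c_i(x(g_p,u))$.
\end{itemize}
This leaves $r$ unknowns. Their coefficient vectors are $\mathbf v(\cdot)$ at $r$ distinct points, so node $i$ can solve for them. As $x$ ranges over $R_i$ and $u$ over $[\delta_p]$, the rows $x(g_p,u)$ cover $E_{p+1}$. This proves \eqref{eq:know}.

Thus a node $i\in F_p$ knows its own column on $R_i\cup E_{p+1}$. Every other row lies in $R_j$ for some $j\neq i$ in the same block or an earlier one, and that part of the column arrives in message (a) from $j$. Hence all erased nodes are repaired.

Any two erased nodes $i,j$ exchange $|R_i|+|R_j|$ symbols in total. By \eqref{eq:sum}, the whole exchange is $(h-1)\sum_i|R_i|=h(h-1)l/s$. Finally, all sizes depend only on positions in the list.
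\end{IEEEproof}

\subsection{Reconstruction and finite field size}
\begin{thm}\label{thm:main1}
Let $1\le\rho\le h-1$ and $a=\lceil (h-1)/\rho\rceil$. Over every field of size at least $n+s-1$, there is an explicit $(n,k,l)$ MDS code that has optimal access with $\rho$ rounds, where
$$l\le h!\;s^{\,n+\rho\binom na}.$$
In particular, one can take $l=h!\,(s-1)^{\binom n{h-1}}s^n$ for $\rho=1$, and $l=h!\,(s!/\delta!)^n$ for $\rho=h-1$.
\end{thm}
\begin{IEEEproof}
Suppose that $r$ columns of Construction~\ref{cnstr1} are erased, and treat all rows in order of increasing weight. The rows $x(g,u)$ in \eqref{eq:code1} have smaller weight than $x$. So the only unknowns are the $r$ erased symbols of row $x$, whose coefficient vectors are independent. Hence the code is MDS.

Choose $h_1,\dots,h_\rho\le a$. Since $a<h<n/2$, we have $\binom n{h_p}\le\binom na$. The result now follows from Theorem~\ref{thm:repair1} and Claim~\ref{clm:balance}.
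\end{IEEEproof}

\section{Shorter Columns for Two Erasures}\label{sec4}

In this section $h=2$ and $d=n-2$, so $s=r\ge3$ and $\delta=r-2$. Construction~\ref{cnstr1} spends two digits on every node. In the optimal-access part of the code of \cite{WTB}, a digit is shared by $r$ nodes, so a row singles out a fraction $1/r$ of them. Similarly, we let a row single out an arbitrary set of roughly $n/r$ nodes.

\subsection{Construction}
For $1\le v\le n-1$, define
$$D_v=\delta n(n-1)-r(n-v)(n-v-1),\qquad
\Delta_v=\delta\binom nv-r\binom{n-2}v=\binom nv\frac{D_v}{n(n-1)} .$$
The sequence $D_v$ increases, with $D_1<0<D_{n-1}$. Let $w\in[n-2]$ satisfy $D_w\le0<D_{w+1}$. Put
$$a_w=(n-w)D_{w+1},\qquad a_{w+1}=-(w+1)D_w,$$
and $a_v=0$ for all other $v$. Since $(n-w)\binom nw=(w+1)\binom n{w+1}$, we have
\begin{equation}\label{eq:balance}
a_w\Delta_w+a_{w+1}\Delta_{w+1}=0 .
\end{equation}

For every set $T\subseteq[n]$ we take $a_{|T|}$ rows, and write $T(x)=T$ for each of them. The column length is
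\begin{equation}\label{eq:length}
l=(n-w)\binom nw(D_{w+1}-D_w)=2r(n-w)(n-w-1)\binom nw .
\end{equation}
By \eqref{eq:balance}, a given pair $F$ is disjoint from $T(x)$ for exactly $\delta l/r$ rows. So
\begin{equation}\label{eq:S}
S_F=\{x:\ T(x)\cap F\neq\emptyset\}\qquad\text{has size}\qquad |S_F|=2l/r .
\end{equation}

A \emph{position} is a pair $(m,x)$ with $m\in[n+r]$ and $x\in\Omega$. Its \emph{label} is $T(x)\cup\{m\}$ if $m\le n$, and $T(x)$ if $m>n$. The positions with $m>n$ are called \emph{extra}, and nothing is stored in them. The label of a symbol $c_m(x)$ is the label of $(m,x)$.

\begin{cnstr}\label{cnstr2}
Let $\lambda_1,\dots,\lambda_{n+r}\in\mathbb F$ be distinct. For every position $(m,x)$, let
$$b_m(x)=\sum\gamma_{m,x,m',y}\,c_{m'}(y),$$
where the sum is over all symbols $c_{m'}(y)$ with the same label as $(m,x)$. The coefficients $\gamma$ will be chosen later. For every row $x$, impose the parity checks
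\begin{equation}\label{eq:code2}
\sum_{m=1}^{n+r}\mathbf v(\lambda_m)\,b_m(x)=0 .
\end{equation}
\end{cnstr}

\begin{xmpl}\label{ex2}
For $n=10$ and $r=3$ we have $w=4$ and $D_4=0$. The proofs below use the multiplicities only through \eqref{eq:balance}, so we may take one row for each $4$-subset, $210$ rows in all. Claim~\ref{clm:balance} then gives column length $420$. The code of \cite{ZZW} has column length $3^{45}$ for these parameters.
\end{xmpl}

\subsection{Repair and access}
For a pair $F$, consider the $r|S_F|=2l$ parity checks of the rows in $S_F$. Let $M_F$ be the $2l\times2l$ matrix of the coefficients of the erased symbols in these checks.

\begin{thm}\label{thm:repair2}
If $M_F$ is invertible for every pair $F$, then Construction~\ref{cnstr2} has a tight repair scheme with one round.
\end{thm}
\begin{IEEEproof}
Let the erased nodes be $i,j$, in this order. They download the rows
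$$R_i=\{x:\ i\in T(x)\},\qquad R_j=\{x:\ j\in T(x),\ i\notin T(x)\},$$
which partition $S_F$. We first count what each node learns on its own.
\begin{itemize}
\item Node $i$: All labels in a row of $R_i$ contain $i$. A symbol with such a label lies in column $i$ or in a row of $R_i$. So the $r|R_i|$ checks of these rows involve only the download of node $i$, column $i$, and $|R_i|$ symbols of column $j$. Eliminating the latter leaves at least $(r-1)|R_i|$ independent combinations of checks. We keep exactly this many.
\item Node $j$: In each row $x\in R_j$, take $r-1$ independent combinations of the checks that eliminate $b_i(x)$. All other positions of the row have labels that contain $j$ but not $i$. A symbol with such a label is not in column $i$, and it lies in column $j$ or in a row of $R_j$. So these $(r-1)|R_j|$ combinations involve only the download of node $j$ and column $j$.
\end{itemize}
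Since $M_F$ is invertible, independent combinations of checks have independent coefficient vectors on the erased symbols. Hence node $i$ can compute $PC_i$ from its own download, for a matrix $P$ with $(r-1)|R_i|$ independent rows. Let $Q$ consist of $l-(r-1)|R_i|$ rows that complete $P$ to an invertible matrix.

The checks of $S_F$ involve only symbols whose labels meet $F$, and each such symbol is erased or downloaded. Inverting $M_F$ gives $C_i=U+V$, where $U$ is a linear function of the download of node $i$, and $V$ is a linear function of the download of node $j$. Node $j$ sends $QV$. Node $i$ adds $QU$ to obtain $QC_i$, and so recovers $C_i$.

In the same round and in the same way, node $i$ sends $l-(r-1)|R_j|$ symbols to node $j$. By \eqref{eq:S}, the total exchange is $2l-(r-1)|S_F|=2l/r$. The sizes $|R_i|$ and $|R_j|$ are the same for all ordered pairs, so the scheme is tight.
\end{IEEEproof}

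In Example~\ref{ex2}, the two nodes download $84$ and $56$ of the $210$ rows, and then receive $42$ and $98$ symbols, respectively.

To show that $M_F$ can be made invertible, we spread the erased symbols evenly over the rows of $S_F$.

\begin{lem}\label{lem:select}
For every pair $F=\{i,j\}$ there is a set $B$ of positions in the rows of $S_F$ such that
\begin{enumerate}
\item every row of $S_F$ contains exactly $r$ positions of $B$, and
\item for every $L\subseteq[n]$, the number of positions of $B$ with label $L$ equals the number of erased symbols with label $L$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
View each position as an edge between its row and its label. We seek a subgraph of this bipartite multigraph with prescribed integer degrees. The incidence matrix of a bipartite multigraph is totally unimodular \cite{Schrijver}. So it suffices to give the positions weights in $[0,1]$ with the prescribed sums.

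For $v\in\{w,w+1\}$, let
$$\theta_v=\frac{\delta(v-1)}{2(n-v)},\qquad \varepsilon_v=\delta+\theta_v-\frac{n-v-1}v .$$
Since $\binom nv=\binom{n-2}v+2\binom{n-2}{v-1}+\binom{n-2}{v-2}$ and $r=\delta+2$, we have
$$2\binom{n-2}{v-1}\varepsilon_v=2\delta\binom{n-2}{v-1}+\delta\binom{n-2}{v-2}-2\binom{n-2}v=\Delta_v .$$
So $\varepsilon_w\le0<\varepsilon_{w+1}$, and \eqref{eq:balance} becomes
\begin{equation}\label{eq:eps}
a_w\frac{w\,\varepsilon_w}{n-w-1}+a_{w+1}\varepsilon_{w+1}=0 .
\end{equation}
From $\varepsilon_w\le0$ we also get
\begin{equation}\label{eq:w}
\delta w\le n-w-1 .
\end{equation}
Define
$$\alpha_w=\frac{\delta+\theta_w}{n-w-1}=\frac1w+\frac{\varepsilon_w}{n-w-1},\qquad \eta_w=0,\qquad
\alpha_{w+1}=\frac1{w+1},\qquad \eta_{w+1}=\frac{\varepsilon_{w+1}}r .$$
In a row $x\in S_F$ with $T(x)=T$ and $|T|=v$, we assign the following weights, and weight $0$ elsewhere.
\begin{itemize}
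\item If $F\subseteq T$: weight $1$ for $i$ and $j$, and weight $\delta/(n-v)$ for each node outside $T$.
\item If $|T\cap F|=1$: weight $1$ for the node of $T\cap F$, weight $1-\theta_v$ for the other node of $F$, weight $\alpha_v$ for each node outside $T\cup F$, and weight $\eta_v$ for each extra position.
\end{itemize}
By \eqref{eq:w}, we have $\delta\le n-v$ and $0\le\theta_v\le1/2$. Moreover, $0\le\alpha_w\le1/w$ and $0<\varepsilon_{w+1}<r$. So all weights lie in $[0,1]$. Every row has sum $2+\delta=r$. In the second case this is because $(n-v-1)\alpha_v+r\eta_v=\delta+\theta_v$.

It remains to check the labels. A label disjoint from $F$ occurs neither in the rows of $S_F$ nor among the erased symbols. Let $L$ meet $F$, and write $|L|=v+1$. The label $L$ occurs in the rows with $T=L$, and once in each row with $T=L\setminus\{m\}$, $m\in L$. The number of erased symbols with this label is $(a_{v+1}+a_v)|L\cap F|$. In the sums below, terms with multiplicity zero are omitted.
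\begin{itemize}
\item Case $F\subseteq L$: The total weight is
$$2a_{v+1}+a_v\Big(2(1-\theta_v)+(v-1)\frac{\delta}{n-v}\Big)=2a_{v+1}+2a_v .$$
\item Case $|L\cap F|=1$: The total weight is $a_{v+1}(1+r\eta_{v+1})+a_v v\alpha_v$. For $|L|=w$ this is $a_w$, and for $|L|=w+2$ it is $a_{w+1}$. For $|L|=w+1$ it is
$$a_{w+1}(1+\varepsilon_{w+1})+a_w\Big(1+\frac{w\,\varepsilon_w}{n-w-1}\Big)=a_{w+1}+a_w,$$
by \eqref{eq:eps}.
\end{itemize}
In each case the sum is as prescribed.
\end{IEEEproof}

\subsection{Reconstruction and finite field size}
\begin{thm}\label{thm:main2}
Let $h=2$ and $d=n-2$. Over every field of size greater than $\binom nr+\binom n2$, there is an $(n,k,l)$ MDS code that has optimal access with one round, where
$$l\le 4rn^2(er)^{n/(r-1)} .$$
\end{thm}
\begin{IEEEproof}
The field has more than $n+r$ elements, so we can fix distinct $\lambda_m$. Regard the coefficients $\gamma$ as variables. We need $\binom nr$ determinants to be nonzero for the MDS property, and the $\binom n2$ determinants $\det M_F$ to be nonzero for repair. We show that none of them is the zero polynomial.

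For the MDS property, choose the coefficients so that $b_m(x)=c_m(x)$ for $m\le n$, and $b_m(x)=0$ for $m>n$. The matrix of any $r$ columns then splits into $r\times r$ Vandermonde blocks, one for each row.

For $M_F$, take the set $B$ of Lemma~\ref{lem:select} and a bijection from $B$ to the erased symbols that preserves labels. Let $b_m(x)$ be the corresponding symbol if $(m,x)\in B$, and $0$ otherwise. Each row of $S_F$ now involves $r$ erased symbols, and no erased symbol occurs twice. So $M_F$ also splits into Vandermonde blocks.

Each variable occurs in at most one column of each matrix, and it occurs linearly. The product of all the determinants is therefore a nonzero polynomial of degree at most $\binom nr+\binom n2$ in each variable. Such a polynomial is nonzero at some point over any field with more elements than this \cite{Alon}. Theorem~\ref{thm:repair2} and Claim~\ref{clm:balance} now give the code.

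By \eqref{eq:length}, its column length is at most $4rn^2\binom nw$. By \eqref{eq:w}, $w\le n/(r-1)$. Since $(en/w)^w$ increases for $w\le n$, we get $\binom nw\le(en/w)^w\le(er)^{n/(r-1)}$.
\end{IEEEproof}

\section{Optimality of the Column Length}\label{sec5}

Lower bounds under optimal access were proved in \cite{TWB} for one erasure, and in \cite{WZH} for several. The next bound is of this known type. We include a proof, following the subspace method of \cite{TWB}, so that it applies exactly to our definition.

\begin{prop}\label{prop:lower}
A linear $(n,k,l)$ MDS code that has optimal access, with any number of rounds, satisfies $l\ge(s/h)^{(k-h)/s}$.
\end{prop}
\begin{IEEEproof}
Keep the first $k+s$ nodes, and write $C_{k+t}=\sum_{j=1}^kB_{t,j}C_j$ for $t\in[s]$. The matrices $B_{t,j}$ are invertible by the MDS property. Let $F\subseteq[k-1]$ be erased, with the other $d$ of these nodes as helpers. Helper $j$ reads $N_jC_j$, where $N_j$ consists of $hl/s$ rows of the identity matrix.

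Setting the surviving systematic columns to zero shows that the square map
\begin{equation}\label{eq:square}
(C_i)_{i\in F}\ \longmapsto\ \Big(N_{k+t}\sum_{i\in F}B_{t,i}C_i\Big)_{t\in[s]}
\end{equation}
is injective, and hence bijective. Let $j\in[k]\setminus F$ and $N_jC_j=0$. If some $N_{k+t}B_{t,j}C_j$ were nonzero, we could cancel all these vectors by a nonzero choice of $(C_i)_{i\in F}$. Every symbol read would then be zero, and repair would fail. So $N_{k+t}B_{t,j}$ and $N_j$, which have equal rank, have the same row space.

Let $V_F$ be the row space of $N_k$, and let $\tilde B_{t,j}=B_{t,k}^{-1}B_{t,j}B_{1,j}^{-1}B_{1,k}$. The row space of $N_{k+t}$ is $V_FB_{t,k}^{-1}$. It follows that $V_F\tilde B_{t,j}=V_F$ for $j\in[k]\setminus F$. Moreover, since \eqref{eq:square} is invertible, the map
\begin{equation}\label{eq:inj}
(y_t)_{t\in[s]}\ \longmapsto\ \Big(\sum_{t}y_t\tilde B_{t,i}\Big)_{i\in F}
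\end{equation}
is injective on $V_F^s$.

Take $\lfloor(k-1)/h\rfloor\ge(k-h)/h$ disjoint sets $F$. Let $W$ be an intersection of some of their subspaces (the whole space if there are none), and let $F$ be one of the remaining sets. Then $W$ is invariant under $\tilde B_{t,i}$ for $i\in F$. So \eqref{eq:inj} maps $(W\cap V_F)^s$ into $W^h$, and $\dim(W\cap V_F)\le(h/s)\dim W$. Hence any $u$ of the subspaces intersect in dimension at most $(h/s)^ul$.

Each subspace contains a fraction $h/s$ of the standard basis vectors. So some basis vector lies in $u\ge(k-h)/s$ of them, and $1\le(h/s)^ul$.
\end{IEEEproof}

\begin{cor}
Let $l_\rho$ be the smallest column length of a linear MDS code, over any finite field, that has optimal access with $\rho$ rounds.
\begin{enumerate}
\item If $r$ is fixed and $n\to\infty$, then $l_{h-1}=2^{\Theta(n)}$ for all $h$ and $d$. In particular, $l_1=2^{\Theta(n)}$ for two erasures.
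\item If $h=2$, $d=n-2$ and $n\ge2r\ge6$, then $l_1=r^{\Theta(n/r)}$ with absolute constants. If also $r\to\infty$ and $n/r\to\infty$, then $l_1=r^{(1+o(1))n/r}$.
\end{enumerate}
\end{cor}
\begin{IEEEproof}
The first part follows from Theorem~\ref{thm:main1} and Proposition~\ref{prop:lower}. For the second, Theorem~\ref{thm:main2} and Proposition~\ref{prop:lower} give
$$\frac{n-r-2}r\,\ln\frac r2\ \le\ \ln l_1\ \le\ \frac n{r-1}(1+\ln r)+\ln(4r^3)+2\ln\frac nr .$$
We have $n-r-2\ge n/6$ and $\ln(r/2)\ge(\ln r)/3$, so both sides have order $(n/r)\ln r$. Both are asymptotic to $(n/r)\ln r$ when $r$ and $n/r$ grow.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec6}

We have shown that, for fixed $r$, optimal access does not change the order of $\log l$ in the cooperative repair of two erasures from what is known without it. The same holds for $h$ erasures if the erased nodes may speak in turn. Both constructions rest on one property: after an erased node takes its repairing rows, the remaining rows form a smaller code in which the next node can work.

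Two questions remain. For $h\ge3$, one round and fixed $r$, the order of $\log l_1$ lies between $n$ and $n^{h-1}$, and we do not know whether extra rounds are needed to reach the lower end. Also, the code of Section~\ref{sec4} uses all surviving nodes as helpers, and its coefficients come from an existence argument. It would be useful to reach column length $s^{O(n/s)}$ for every $d$, with explicit coefficients from a field of linear size.

\end{document}
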